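# A short proof of Norvaiša's theorem on the power variation of Gaussian integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norvaiša proved an almost sure limit theorem for weighted power variations of $Y=\int f\,dX$, where $f$ is deterministic and $X$ is Gaussian with locally stationary increments. His proof rests on two-dimensional Young integration against the covariance of $X$. We give a short proof from first principles, without double integrals. One quadratic inequality for the increments of $X$ passes to $Y$ by bisection. This both constructs the integral and controls the fluctuations of its power variation. The same proof removes the upper bound on the power and doubles the admissible variation exponent of $f$.

## 1. The theorem and its background

### 1.1 Statement

We identify a partition $\kappa$ of $[0,T]$ with its set of half-open cells $J$. A cell has left endpoint $t_J$ and length $|J|$, and $|\kappa|$ is the mesh. For $J=[a,b)$ put $X(J)=X(b)-X(a)$. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$.

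The $q$-variation of $f$ on an interval $A$ is
$$V_q(f;A)=\sup\Big(\sum_i|f(x_i)-f(x_{i-1})|^q\Big)^{1/q},$$
where the supremum is over finite increasing sequences in $A$. We let $V_\infty(f;A)$ be the oscillation of $f$ on $A$. The integral $\int f\,dX$ is the $L^2(\Omega)$ limit of Riemann–Stieltjes sums, with arbitrary tags, as the mesh tends to zero.

Let $X$ be a centered Gaussian process on $[0,T]$, let $f:[0,T]\to\mathbb R$, and let $\rho:(0,T]\to(0,\infty)$. Fix $\gamma\in(0,1)$ and put $\theta=\min(1,2\gamma)$. We assume the following.

**(H1)** For every $\delta>0$, the function $h^{\gamma+\delta}/\rho(h)$ is bounded on $(0,T]$.

**(H2)** The ratio $\|X(J)\|/\rho(|J|)$ is bounded. For every $\varepsilon>0$, it tends to $1$ as $|J|\to0$, uniformly over $J\subset[\varepsilon,T]$.

**(H3)** For every partition $\kappa$ of $[0,T]$ and every $J\in\kappa$,
$$\sum_{I\in\kappa}|E[X(I)X(J)]|\le C_2|J|^\theta .$$

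**(H4)** If $\gamma<1/2$, then $V_q(f;[0,T])<\infty$ for some $1\le q<2/(1-2\gamma)$. If $\gamma\ge1/2$, then $f$ is Riemann integrable, and for every interval $J$ and every partition $\tau$ of $J$,
$$\sum_{I,I'\in\tau}|E[X(I)X(I')]|\le C_1\rho(|J|)^2 .$$

**Theorem.** *Assume (H1)–(H4). Let $1\le r<\infty$ and*
$$\beta=\min(1,2/r)\cdot\min(1,2-2\gamma).$$
*Let $\kappa_n$ be partitions of $[0,T]$ such that $|\kappa_n|^\alpha\log n\to0$ for some $\alpha\in(0,\beta)$. If (H1) also holds for $\delta=0$, then $\alpha=\beta$ is allowed.*

*Then $Y(t)=\int_0^tf\,dX$ exists for all $t\in[0,T]$ and has a continuous version. With probability one,*
$$\lim_{n\to\infty}\sum_{J\in\kappa_n}\frac{|Y(J)|^r}{\rho(|J|)^r}\,|J|=E|\eta|^r\int_0^T|f|^r, \tag{1}$$
*where $\eta$ is standard normal.*

### 1.2 Norvaiša's theorem is a special case

The main result of [N], Theorem 21, asserts the existence of a measurable, separable version of $Y$ and the limit (1). A continuous version is measurable and separable, so we need only compare hypotheses.

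Put $p=1/\theta$ and let $\Gamma$ be the covariance of $X$. Its variation $V_p(\Gamma;I\times J)$ is the supremum of the $\ell^p$ norms of the arrays $(E[X(I')X(J')])$, where $I'$ and $J'$ run over the cells of partitions of $I$ and $J$. The hypotheses of [N] are as follows.

* The function $\rho$ is continuous at $0$, where it vanishes. It is bounded above and away from zero on each $[\varepsilon,T]$, and $\limsup_{h\downarrow0}\log\rho(h)/\log h=\gamma$. Thus $\rho(h)\ge h^{\gamma+\delta}$ for small $h$, and (H1) follows.
* The process $X$ has locally stationary increments with local variance $\rho$. This is (H2).
* One has $\sum_{I\in\kappa}V_p(\Gamma;I\times J)\le C_2|J|^\theta$ for $J\in\kappa$. This implies (H3), since $|E[X(I)X(J)]|\le V_p(\Gamma;I\times J)$.
* One has $V_p(\Gamma;J\times J)\le C_1\rho(|J|)^2$. If $\gamma<1/2$, then $f$ has finite $q$-variation for some $q<1/(1-2\gamma)$. If $\gamma\ge1/2$, so that $p=1$, then $f$ is regulated and hence Riemann integrable. These conditions imply (H4).
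* The power satisfies $r>1$ and $r(2\gamma-1)<2$.

The mesh condition in [N] involves the exponent
$$\beta_0=\min(1,2/r)+\min(0,1-2\gamma)$$
and the set $\mathcal A=\{\alpha:|\kappa_n|^\alpha\log n\to0\}\subset(0,\infty)$. It is printed as $\sup\mathcal A=\beta_0$. This is a slip, because $\mathcal A$ is either empty or unbounded above. What the proof in [N] uses is that $\mathcal A$ contains some $\alpha<\beta_0$. Remark 22 of [N] also allows $\alpha=\beta_0$ when $\rho(h)=h^\gamma$. Our theorem covers both statements, since
$$\beta-\beta_0=\big(1-\min(1,2/r)\big)\max(0,2\gamma-1)\ge0 .$$

The slip cannot be repaired by writing $\inf\mathcal A=\beta_0$. Fernandez de la Vega [V] constructed partitions with mesh $O(1/\log n)$ along which (1) fails for Brownian motion with $f=1$ and $r=2$. For these partitions, $\inf\mathcal A=1=\beta_0$.

### 1.3 Earlier work

For $f=1$, results of this type go back to Lévy [L] and Gladyshev [G]. Dudley [D] found the mesh condition $o(1/\log n)$ for Brownian motion. Marcus and Rosen [MR] and Shao [S] treated general powers for processes with stationary increments. Viitasaari [Vi] gave a streamlined treatment of $r=2$ for general Gaussian vectors. It takes bounds on their covariance matrices as input, and for $Y$ such bounds are the main difficulty.

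The only proof of the full theorem that I know is the one in [N]. It uses:

1. a theorem on double Riemann–Stieltjes integrals of regulated functions, whose proof is sketched;
2. the two-dimensional Young theory of Leśniewicz and Leśniewicz, together with Young's inequality;
3. Loève's criterion, which constructs $Y$ and expresses its covariances as double integrals;
4. Gaussian concentration about the median and a matrix lemma from [S];
5. an argument from [MR] that identifies the limit of the medians.

The Young–Wiener integral of Friz and Victoir [FV, Proposition 38] also relies on two-dimensional Young estimates.

### 1.4 What is new

We keep the viewpoint of [MR]: the sum in (1) is the $r$th power of a norm of a Gaussian vector. The simplification is that **the covariances between increments of $Y$ never need to be estimated**. We apply Schur's test to $X$ before integrating, and a geometric series carries the resulting inequality over to $Y$. This removes items 1–3. We then center the norm at its own $L^r(\Omega)$ norm, which is explicit. This removes item 5 and lets a short moment estimate, proved below, replace item 4.

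The argument also strengthens the result of [N].

* Every $r\ge1$ is allowed for every $\gamma$. The mesh condition is strictly weaker when $\gamma>1/2$ and $r>2$.
* The row sums in (H3) involve plain covariances instead of two-dimensional variations.
* For $\gamma<1/2$, the bound on $q$ is doubled and the hypothesis on $V_p(\Gamma;J\times J)$ is dropped. Section 3 shows that the new bound cannot be increased.
* For $\gamma\ge1/2$, every Riemann integrable $f$ is allowed.

The individual devices are known. Dyadic telescoping is the standard proof of the sewing lemma [FP1], and adding squares within each generation is the idea of Lê's stochastic sewing lemma [Le]. Friz, Gess, Gulisashvili and Riedel [FGGR, Theorem 1.1] use Schur's test to show that Cameron–Martin paths have finite variation of the order conjugate to $2/(1-2\gamma)$. For fractional Brownian motion and Hölder integrands, the corresponding threshold appears in [FP2]. The rotation in Lemma 2 is due to Maurey and Pisier [P]. No result of these papers, or of [N], is used in the proof.

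## 2. Proof

Constants $C$ may depend on the data in the theorem. They never depend on a partition or on the auxiliary coefficients and functions introduced below.

If $\gamma<1/2$, increase $q$ if necessary so that $2\le q<2/(1-2\gamma)$. Then $\theta+2/q>1$. If $\gamma\ge1/2$, put $q=\infty$. In both cases let $v_J=V_q(f;\bar J)$. The function $f$ and the numbers $v_J$ are bounded.

We first note that, as $|\kappa|\to0$,
$$\sum_{J\in\kappa}|J|^\lambda v_J^\mu\to0\qquad\text{if }\ 
\begin{cases}\gamma\ge1/2,\ \ \lambda=1,\ \ \mu\ge1,&\text{or}\\ \gamma<1/2,\ \ \lambda,\mu>0,\ \ \lambda+\mu/q>1.\end{cases} \tag{2}$$
The first case is Riemann's integrability criterion. In the second, choose $\varepsilon\in(0,\lambda)$ with $c=\lambda-\varepsilon+\mu/q\ge1$. Since $\sum_Jv_J^q\le V_q(f;[0,T])^q$, the sum is at most
$$|\kappa|^\varepsilon\sum_J(|J|+v_J^q)^c\le|\kappa|^\varepsilon\big(T+V_q(f;[0,T])^q\big)^c .$$
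Taking $\lambda=\mu=1$ shows that $f$ is Riemann integrable in this case too.

### Step 1. A quadratic inequality and bisection

Expand the square and use $|a_Ia_J|\le(a_I^2+a_J^2)/2$ and (H3). For all real $a_J$ this gives
$$\Big\|\sum_{J\in\kappa}a_JX(J)\Big\|^2\le C_2\sum_{J\in\kappa}a_J^2|J|^\theta . \tag{3}$$

For a step function $g=\sum_Ia_I1_I$, with half-open intervals $I$, put $X(g)=\sum_Ia_IX(I)$. This is linear in $g$. For any function $g$, let $g_\kappa=\sum_{J\in\kappa}g(t_J)1_J$ be its sampling on $\kappa$. Thus $X(f_\kappa)$ is the Riemann–Stieltjes sum with left tags.

**Lemma 1.** *For every step function $g$ and every partition $\kappa$,*
$$\|X(g-g_\kappa)\|^2\le C\sum_{J\in\kappa}|J|^\theta\,V_q(g;J)^2 .$$

*Proof.* If $\gamma\ge1/2$, then $\theta=1$, and (3) bounds the left side by $C_2\int(g-g_\kappa)^2$. This proves the claim.

Let $\gamma<1/2$. Cut each $J\in\kappa$ into $2^k$ equal pieces, and let $g_k$ be the sampling of $g$ on the resulting partition. So $g_0=g_\kappa$.

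On the left half of each piece, $g_{k+1}-g_k$ vanishes. On the right half it equals $g(\text{midpoint})-g(\text{left endpoint})$. By Hölder's inequality, the squares of the $2^k$ such values in $J$ sum to at most $2^{k(1-2/q)}V_q(g;J)^2$. Hence (3) gives
$$\|X(g_{k+1}-g_k)\|^2\le C_2\,2^{-k(\theta+2/q-1)}\sum_{J\in\kappa}|J|^\theta V_q(g;J)^2 .$$
Take square roots and sum the geometric series.

It remains to check that $X(g_k)\to X(g)$ in $L^2$. By linearity we may take $g=1_{[0,t)}$. Then $g_k=1_{[0,t_k)}$, where $t_k$ is the first grid point with $t_k\ge t$. By (3), $\|X(t_k)-X(t)\|^2\le C_2(t_k-t)^\theta\to0$. ∎

### Step 2. The integral exists and inherits the inequality

Let $\tau$ refine $\kappa$, and apply Lemma 1 to $g=\sum_{J\in\kappa}a_J1_Jf_\tau$. Since $g(t_J)=a_Jf(t_J)$ and $V_q(g;J)\le|a_J|v_J$, we get
$$\Big\|\sum_{J\in\kappa}a_J\big[X(1_Jf_\tau)-f(t_J)X(J)\big]\Big\|^2\le C\sum_{J\in\kappa}a_J^2|J|^\theta v_J^2 . \tag{4}$$

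With all $a_J=1$, this says that refining $\kappa$ changes the left-tagged sum by at most $C(\sum_J|J|^\theta v_J^2)^{1/2}$ in $L^2$. By (3), the same bound holds for a change of tags. By (2), the bound tends to zero with the mesh. Comparing two partitions with their common refinement, we see that the Riemann–Stieltjes sums are Cauchy.

The argument applies to every subinterval: extend its partition to $[0,T]$ without increasing the mesh, and put $a_J=0$ on the added cells. So $Y$ exists and $Y(J)=\int_Jf\,dX$. As an $L^2$ limit of linear combinations of values of $X$, the process $Y$ is centered Gaussian.

Put $R_J=Y(J)-f(t_J)X(J)$. Letting $|\tau|\to0$ in (4) gives
$$\Big\|\sum_{J\in\kappa}a_JR_J\Big\|^2\le C\sum_{J\in\kappa}a_J^2|J|^\theta v_J^2 . \tag{5}$$
Since $f$ and $v_J$ are bounded, (3) and (5) yield
$$\Big\|\sum_{J\in\kappa}a_JY(J)\Big\|^2\le C\sum_{J\in\kappa}a_J^2|J|^\theta . \tag{6}$$

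In particular, $E|Y(J)|^m\le C_m|J|^{m\theta/2}$ for every $m\geq 1$. The exponent exceeds $1$ for large $m$, so Kolmogorov's criterion gives a continuous version. The choice of version does not affect (1), which involves only countably many times.

### Step 3. The mean

If $\alpha=\beta$, put $\delta=0$. Otherwise fix $\delta>0$ with $2\delta\le\beta-\alpha$ and, when $\gamma<1/2$, with $\delta<1/q$. In either case $r\delta<1$, because $2\delta<\beta\le2/r$. By (H1),
$$1/\rho(h)\le Ch^{-\gamma-\delta}. \tag{7}$$

For a partition $\kappa$, define a Gaussian vector $\xi$ and a norm $N$ on $\mathbb R^\kappa$ by
$$\xi_J=\frac{Y(J)}{\rho(|J|)},\qquad N(x)=\Big(\sum_{J\in\kappa}|J|\,|x_J|^r\Big)^{1/r}.$$
The sum in (1) is $N(\xi)^r$ for $\kappa=\kappa_n$. By the triangle inequality,
$$\big|\,\|\xi_J\|-|f(t_J)|\,\big|\le Cd_J+e_J,\quad\text{where}\quad d_J=\Big|\frac{\|X(J)\|}{\rho(|J|)}-1\Big|,\quad e_J=\frac{\|R_J\|}{\rho(|J|)} . \tag{8}$$

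By (H2), the $d_J$ are bounded, and they tend to zero uniformly over $J\subset[\varepsilon,T]$ as $|\kappa|\to0$. The other cells have total length at most $\varepsilon+|\kappa|$. Hence $N(d)\to0$.

If $\gamma<1/2$, then (5) and (7) give $e_J\le C|J|^{-\delta}v_J$. If $\gamma\ge1/2$, expanding the square and using (H4) gives
$$\Big\|\sum_{I\in\tau}\big(f(t_I)-f(t_J)\big)X(I)\Big\|^2\le C_1v_J^2\,\rho(|J|)^2$$
for every partition $\tau$ of $J$. Letting $|\tau|\to0$, we get $e_J\le Cv_J$. In both cases $N(e)\to0$, by (2) with $\mu=r$ and with $\lambda=1-r\delta$ or $\lambda=1$ respectively.

The Riemann sums $\sum_J|J||f(t_J)|^r$ tend to $\int_0^T|f|^r$. So (8) and the triangle inequality for $N$ give
$$E\,N(\xi)^r=E|\eta|^r\sum_{J\in\kappa}|J|\,\|\xi_J\|^r\longrightarrow E|\eta|^r\int_0^T|f|^r\qquad(|\kappa|\to0). \tag{9}$$
The same estimates show that
$$\|\xi_J\|\le C|J|^{-\delta}. \tag{10}$$

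### Step 4. The fluctuations

Define
$$\sigma=\sup\{N(E[U\xi]):U\in L^2(\Omega),\ \|U\|\le1\}.$$
We claim that
$$\sigma^2\le C|\kappa|^\alpha . \tag{11}$$

Fix $U$ with $\|U\|\le1$. Put $u_J=E[U\xi_J]$, $y_J=E[UY(J)]$ and $S=\sum_Jy_J^2/|J|^\theta$. By the Cauchy–Schwarz inequality and (6),
$$S=E\Big[U\sum_J\frac{y_J}{|J|^\theta}\,Y(J)\Big]\le(CS)^{1/2},$$
so $S\le C$.

Let $s=\max(r,2)$. By (7), $u_J^2\le C|J|^{-2\gamma-2\delta}y_J^2$. By (10), $|u_J|^{s-2}\le C|J|^{-(s-2)\delta}$. Hölder's inequality and these two bounds give
$$N(u)^s\le C\sum_J|J|\,|u_J|^s\le C\sum_J|J|^{1+\theta-2\gamma-s\delta}\,\frac{y_J^2}{|J|^\theta}\le C|\kappa|^{s\alpha/2}.$$
The last step uses $1+\theta-2\gamma-s\delta=s(\beta/2-\delta)\ge s\alpha/2$. This proves (11).

**Lemma 2.** *Let $Z=N(\xi)$. For every even integer $m\ge r$,*
$$\big\|\,Z-\|Z\|_r\,\big\|_m\le2\sigma\sqrt m .$$

*Proof.* Put $\ell_0=0$ and, for $x\ne0$,
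$$\ell_x(z)=N(x)^{1-r}\sum_J|J|\operatorname{sgn}(x_J)|x_J|^{r-1}z_J .$$
Then $\ell_x(x)=N(x)$, and $|\ell_x|\le N$ by Hölder's inequality. For fixed $x$, the variable $\ell_x(\xi)$ is centered Gaussian, with
$$\|\ell_x(\xi)\|=\sup_{\|U\|\le1}\ell_x(E[U\xi])\le\sigma .$$

Let $\xi'$ be an independent copy of $\xi$. Put $Z'=N(\xi')$ and $\zeta(\varphi)=\xi\sin\varphi+\xi'\cos\varphi$. For each $\varphi$, the pair $(\zeta(\varphi),\dot\zeta(\varphi))$ is Gaussian with the same covariance as $(\xi,\xi')$, so it has the same law.

The function $N(\zeta(\cdot))$ is Lipschitz. Wherever it is differentiable, its derivative is $\ell_{\zeta(\varphi)}(\dot\zeta(\varphi))$, because the function $\psi\mapsto N(\zeta(\psi))-\ell_{\zeta(\varphi)}(\zeta(\psi))$ is nonnegative and vanishes at $\psi=\varphi$. Therefore
$$Z-Z'=\int_0^{\pi/2}\ell_{\zeta(\varphi)}(\dot\zeta(\varphi))\,d\varphi .$$
Given $\zeta(\varphi)$, the integrand is centered Gaussian with variance at most $\sigma^2$. Since $E\eta^m=(m-1)!!\le m^{m/2}$, Minkowski's inequality gives $\|Z-Z'\|_m\le2\sigma\sqrt m$.

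Finally, for every constant $z\ge0$,
$$\big|z-\|Z'\|_r\big|^m\le\|z-Z'\|_r^m\le E|z-Z'|^m .$$
Integrate in $z$ against the law of $Z$. ∎

To finish, take $\kappa=\kappa_n$, write $Z_n$ and $\sigma_n$ for $Z$ and $\sigma$, and let $m=2\lceil\log n\rceil$. By (11) and the mesh condition, $\sigma_n\sqrt m\to0$. For each $\varepsilon>0$ and all large $n$, Lemma 2 and Markov's inequality give
$$P\big(\big|Z_n-\|Z_n\|_r\big|>\varepsilon\big)\le\Big(\frac{2\sigma_n\sqrt m}{\varepsilon}\Big)^m\le\exp(-m)\le n^{-2}.$$
By the Borel–Cantelli lemma, $Z_n-\|Z_n\|_r\to0$ almost surely. By (9), $\|Z_n\|_r^r\to E|\eta|^r\int_0^T|f|^r$. This proves (1) and the theorem. ∎

## 3. The bound on $q$ cannot be increased

This section is not needed for the proof. Let $X$ be fractional Brownian motion on $[0,1]$ with Hurst index $\gamma<1/2$, and let $\rho(h)=h^\gamma$. Disjoint increments are negatively correlated, and $E[X(J)X(1)]\ge0$. Hence (H1)–(H3) hold, with $C_2=2$.

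Put $f(j2^{-k})=2^{-k(1/2-\gamma)}$ for odd $j$ with $0<j<2^k$, and put $f=0$ elsewhere. For every $q>2/(1-2\gamma)$,
$$V_q(f;[0,1])^q\le2\sum_tf(t)^q=\sum_{k\ge1}2^{k-kq(1/2-\gamma)}<\infty .$$

Partition $[0,1]$ into $2^k$ equal cells. Let $A$ be the sum of $X(J)$ over the cells that start at odd multiples of $2^{-k}$, and let $B=X(1)-A$. Adjacent increments have covariance $-c\,2^{-2k\gamma}$, where $c=1-2^{2\gamma-1}>0$. Thus
$$EA^2=E[AX(1)]-E[AB]\ge c\,2^{k-1}2^{-2k\gamma}.$$

Tag the cells that make up $A$ at their left endpoints, and tag the others at irrational points. The Riemann–Stieltjes sum is then $2^{-k(1/2-\gamma)}A$, whose variance is at least $c/2$. With all tags irrational, the sum is $0$. So $\int_0^1f\,dX$ does not exist.
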